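\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Har}[1]{\textup{(H$_{#1}$)}}
\newcommand{\RK}[1]{\textup{(RK$_{#1}$)}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Harnack's inequality in rearrangement invariant norms for the anisotropic fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Lebesgue, Lorentz, exponential and many other norms, we characterize the symmetric stable operators whose nonnegative harmonic functions have norm bounded by a multiple of their infimum. The supremum norm gives the theorem of Bogdan and Sztonyk. We find the exact range of Lebesgue exponents for each operator, and the best norm common to all of them. The characterization extends to singular jump kernels which are neither homogeneous nor translation invariant.
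\end{abstract}

\section{Main results and background}

Fix $d\ge2$, $0<\alpha<2$, and a finite symmetric measure $\mu$ on the unit sphere $\Sp\subset\Rd$ whose support spans $\Rd$. The Lévy measure and the anisotropic fractional Laplacian with spectral measure $\mu$ are
\[
\nu(A)=\int_\Sp\int_0^\infty \one_A(t\xi)\frac{dt}{t^{1+\alpha}}\,\mu(d\xi),\qquad
\A\varphi(x)=\mathrm{p.v.}\!\int(\varphi(x+y)-\varphi(x))\,\nu(dy).
\]
Bogdan and Sztonyk \cite[Theorem 3]{BS2} proved that Harnack's inequality for $\A$ is equivalent to the relative Kato condition
\begin{equation}\label{e:BS}
\int_{B(y,1/2)}|y-v|^{\alpha-d}\nu(dv)\le K\nu(B(y,1/2)),\qquad y\in\Rd .
\end{equation}
This condition often fails, and harmonic functions may then be unbounded. Our aim is to find the form of Harnack's inequality which does hold for a given $\mu$.

Let $X$ be a rearrangement invariant Banach function space on $(0,1)$, in the sense of \cite{BeS}, with $\|1\|_X=1$. We write $g^*$ for the decreasing rearrangement of $g$, extended by zero to $(0,\infty)$, and $g^{**}(t)=t^{-1}\int_0^tg^*$. For an open ball $B$ of radius $r$, the concentric ball of radius $kr$ is denoted by $kB$. For a function $u$ and a measure $m$ we put
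\[
\|u\|_{X,B}=\big\|(u\one_B)^*(|B|\,\cdot\,)\big\|_X,\qquad
I_Bm(x)=\int_B|x-v|^{\alpha-d}m(dv),\qquad I=I_{\Rd}.
\]
\emph{Harnack's inequality} \Har{X} means that there is $C$ such that
\[
\|u\|_{X,B}\le C\inf_Bu
\]
for all balls $B$ and all $u\ge0$ on $\Rd$ which are harmonic in $2B$. Infima and suprema of functions are essential ones. The \emph{relative Kato condition} \RK{X} means that there is $K$ such that
\begin{equation}\label{e:RK}
\|I_Bm\|_{X,B}\le Kr^{\alpha-d}\,m(2B)
\end{equation}
for $m=\nu$ and all balls with $0\notin4B$. We call $X$ \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item[(i)] there are $C,\sigma>0$ with $\|g^*(N\,\cdot\,)\|_X\le CN^{-\sigma}\|g\|_X$ for $g\in X$, $N\ge1$;
\item[(ii)] $X\subset L^q$ for every $q<\infty$.
\end{itemize}
Condition (i) covers $L^p$, the Lorentz spaces $L^{p,q}$ with $p<\infty$, and the Orlicz spaces with doubling Young function. Condition (ii) covers $\exp L^a$ and $L^\infty$.

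\begin{theorem}\label{t:main}
For every admissible $X$, the operator $\A$ satisfies \Har{X} if and only if $\nu$ satisfies \RK{X}.
\end{theorem}

The case $X=L^\infty$ is the theorem of \cite{BS2}. Some restriction on $X$ is needed: in Section~\ref{s:ex} we construct $\nu$ and $X$ for which \RK{X} holds and \Har{X} fails.

For Lebesgue spaces the answer is given by a dimension of $\mu$. Let $1<p\le\infty$ and $1/p+1/p'=1$. We define $\dim_p\mu$ as the supremum of the real $\gamma$ for which there is $C$ such that
\begin{equation}\label{e:dim}
\big\|\big(\mu(B(\xi_i,\rho))\big)_i\big\|_{\ell^p}\le C(\rho/r)^{\gamma/p'}\mu(B(\xi,2r))
\end{equation}
whenever $\xi\in\Sp$, $0<\rho\le r\le1$, and the points $\xi_i\in\Sp\cap B(\xi,r)$ are $\rho$-separated. Clearly $\dim_p\mu\ge0$. This is a version of the $L^p$-dimension which is uniform in location and scale. For $p=\infty$ compare the lower dimension of measures \cite{HT}.

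\begin{theorem}\label{t:p}
For $1<p\le\infty$, \Har{L^p} holds if and only if
\[
\dim_p\mu>d-1-\alpha p'.
\]
The finite $p$ with this property form an open interval $(1,p^*)$.
\end{theorem}

For example, suppose that $\mu(B(\xi,\rho))$ is comparable with $\rho^\gamma$ for $\xi$ in the support of $\mu$ and $\rho\le1$. Then $\dim_p\mu=\gamma$, so $p^*=(d-1-\gamma)/(d-1-\gamma-\alpha)$ if $\gamma<d-1-\alpha$.

The next theorem gives the best inequality valid for all $\mu$. Let
\[
X_0=L^{\frac{d-1}{d-1-\alpha},\infty},\quad \exp L,\quad L^\infty
\qquad\text{for}\qquad \alpha<d-1,\quad \alpha=d-1,\quad\alpha>d-1,
\]
respectively.

\begin{theorem}\label{t:univ}
\Har{X_0} holds for every $\mu$. If $\mu$ has an atom and $X$ is arbitrary, then \Har{X} holds if and only if $X\supset X_0$.
\end{theorem}

We prove Theorem~\ref{t:main} without using homogeneity or translation invariance. Let $J(x,dy)$ be a kernel with $J(x,\{x\})=0$ such that $J(x,dy)dx$ is symmetric. Assume that
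\begin{gather}
\int\min(|x-y|,r)^2J(x,dy)\le\Lambda r^{2-\alpha},\qquad x\in\Rd,\ r>0,\label{e:J1}\\
\int_B\!\int_B(v(x)-v(y))^2J(x,dy)dx\approx\int_B\!\int_B\frac{(v(x)-v(y))^2}{|x-y|^{d+\alpha}}\,dy\,dx,\label{e:J2}
\end{gather}
where the comparison holds up to the factor $\Lambda$ for all balls $B$ and all $v\in L^2(B)$. For such a kernel, \RK{X} means that \eqref{e:RK} holds for all balls $B$ and all measures $m(dv)=J(v,A)dv$ with $A\subset(4B)^c$.

\begin{theorem}\label{t:J}
Assume \eqref{e:J1} and \eqref{e:J2}. Then \Har{X} implies \RK{X} for every $X$, and the two are equivalent for every admissible $X$.
\end{theorem}

Condition \RK{X} is not affected when $J$ is replaced by a comparable kernel. Hence Theorems \ref{t:main}--\ref{t:univ} remain true for $J(x,dy)=a(x,y)\nu(dy-x)$, where $a$ is symmetric, measurable, and bounded between positive constants.

The proof in \cite{BS2}, which develops that of \cite{BS1}, compares the potential kernel $V$ of $\A$ pointwise with $|x|^{\alpha-d}$. We cannot do so, because $V$ may be infinite along rays. Instead we compare the distributions of the potentials. Let $G$ be the potential operator of $J$, so that $Gf=V*f$ in the case of $\A$.

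\begin{theorem}\label{t:G}
Assume \eqref{e:J1} and \eqref{e:J2}, and let $\eps>0$. There are constants $c,C>0$ such that for all $f\ge0$ we have $Gf\ge c\,If$ and
\[
(Gf)^{**}(t)\le C\sup_{N\ge1}N^\eps(If)^{**}(Nt),\qquad t>0.
\]
\end{theorem}

In particular $\|V*f\|_p\approx\|If\|_p$ for $f\ge0$ and $1<p<\infty$, whatever the spectral measure.

The earlier results that we know of are of two kinds. The first kind concerns $X=L^\infty$. Besides \cite{BS1,BS2}, we mention sufficient conditions for kernels with densities \cite{BL,KM}, characterizations under pointwise bounds on the density \cite{CKW}, results for isotropic processes \cite{Ma}, and the counterexample in \cite{BC}. The second kind consists of weak Harnack inequalities. Dyda and Kassmann \cite{DK} proved one with a small exponent for the present class of kernels. For kernels comparable with $|x-y|^{-d-\alpha}$ every exponent below $d/(d-\alpha)$ is allowed \cite{DKP}, and a recent endpoint result is in \cite{LT}. Weak Harnack inequalities apply to all supersolutions, so they cannot go beyond $L^{d/(d-\alpha),\infty}$, as $V$ shows. Theorem~\ref{t:univ} says that harmonic functions of $\A$ always do better, and Theorems \ref{t:main} and \ref{t:p} describe the range between the two kinds of results.

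We use the weak Harnack inequality and the Hölder estimate of \cite{DK} as tools. Estimating a potential through its harmonic increments on shrinking sets is a familiar method, see e.g.\ \cite{KMS}. Here the increments need not satisfy a supremum estimate, and we replace it by a small gain of integrability at every level. We also use Moser's test functions as in \cite{Ka}, the good-$\lambda$ argument of Muckenhoupt and Wheeden \cite{MW}, and Simon's absorption argument \cite{Si}.

Section~\ref{s:prel} contains definitions and the quoted results. Theorem~\ref{t:G} is proved in Section~\ref{s:est}, and Theorem~\ref{t:J} in Sections \ref{s:nec} and \ref{s:suf}. We deduce Theorems \ref{t:main}--\ref{t:univ} in Section~\ref{s:stable}. The counterexample and some open questions are in Section~\ref{s:ex}.

\section{Preliminaries}\label{s:prel}

Through Section~\ref{s:suf} we assume \eqref{e:J1} and \eqref{e:J2}. Sets and functions are Borel, and relations between functions hold almost everywhere. We identify $f\ge0$ with the measure $f\,dx$ and write $Jf(x)=\int f(y)J(x,dy)$. The $L^p$ mean over a ball or cube $B$ is $\|u\|_{p,B}$, and $\|u\|_p$ is the norm in $L^p(\Rd)$.

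Constants $c,C$ may depend on $d,\alpha,\Lambda,X$, on the constant in \RK{X} when this is assumed, and on fixed parameters. They do not depend on balls or functions. Our hypotheses are invariant under translations and under replacing $J(x,A)$ by $r^\alpha J(rx,rA)$, so we may normalize radii.

We will use Fatou's lemma and Minkowski's integral inequality in $X$, and the fact that $g^{**}\le h^{**}$ on $(0,1)$ implies $\|g\|_X\le\|h\|_X$; see \cite[Chapters 1 and 2]{BeS}. If $B$ is covered by balls $B_i$ not larger than $B$, then $\|u\|_{X,B}\le\sum_i\|u\|_{X,B_i}$. Also, $\|u\|_{X,B}\le k^d\|u\|_{X,kB}$ for $k\ge1$.

\begin{lemma}\label{l:abs}
There is $\eps_0=\eps_0(d)>0$ with the following property. Let $B$ have radius $1$ and let $u$ be bounded. If
\[
\|u\|_{X,B'}\le\eps_0\|u\|_{X,4B'}+M\rho^{-d}
\]
for all balls $B'$, of any radius $\rho$, such that $8B'\subset2B$, then $\|u\|_{X,B}\le CM$.
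\end{lemma}

\begin{proof}
The supremum $S$ of $\rho^d\|u\|_{X,B'}$ over these balls is finite. Cover $4B'$ by $n=n(d)$ balls $B_i$ of radius $\rho/2$ centered in $4B'$. Since $8B_i\subset8B'$, we get $S\le\eps_0n2^dS+M$, and so $S\le2M$ for small $\eps_0$. Finally cover $B$ by balls of radius $1/8$ centered in $B$.
\end{proof}

By \eqref{e:J2},
\[
\E(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))J(x,dy)dx
\]
is a regular Dirichlet form with domain $H^{\alpha/2}(\Rd)$, and it satisfies Sobolev's inequality $\|v\|_{2d/(d-\alpha)}^2\le C\E(v,v)$. Let $(Z_t,P^x)$ be its Hunt process, $P_t$ its semigroup, and $\tau_D$ the exit time from $D$; see \cite{FOT}. A function $u\ge0$ is \emph{harmonic} in an open set $D$ if $u(x)=E^xu(Z_{\tau_U})$ for every open $U$ relatively compact in $D$. Infinite values are allowed.

We put $G=\int_0^\infty P_t\,dt$ and $G_Df(x)=E^x\int_0^{\tau_D}f(Z_t)dt$. From now on $D$ is an open ball or cube. The operators $G_D$ are symmetric and increase to $G$ as $D\uparrow\Rd$. If $f$ is bounded on $D$, then $G_Df$ belongs to $H^{\alpha/2}(\Rd)$, vanishes off $D$, and satisfies $\E(G_Df,\varphi)=\int f\varphi$ for all $\varphi\in H^{\alpha/2}(\Rd)$ vanishing off $D$. The Ikeda--Watanabe formula reads
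\begin{equation}\label{e:IW}
P^x(Z_{\tau_D}\in A)=G_D[J(\cdot,A)](x),\qquad x\in D,\quad\dist(A,D)>0.
\end{equation}

Sobolev's inequality implies $\|P_tf\|_\infty\le Ct^{-d/\alpha}\|f\|_1$, see \cite{CKS}. Thus $G$ and $G_D$ have kernels. By interpolation, $Gf\in L^p$ for $d/(d-\alpha)<p\le\infty$ if $f$ is bounded with compact support. We fix once and for all
\[
1<s<d/(d-\alpha),\qquad s'=s/(s-1).
\]
The same interpolation gives
\begin{equation}\label{e:Gsplit}
\Big\|\int_0^1P_tf\,dt\Big\|_s+\Big\|\int_1^\infty P_tf\,dt\Big\|_\infty\le C\|f\|_1 .
\end{equation}
By scaling and duality, for $D$ of diameter $r$ we have
\begin{equation}\label{e:G}
\|G_Df\|_{s,D}\le Cr^\alpha\|f\|_{1,D},\qquad\|G_Df\|_\infty\le Cr^\alpha\|f\|_{s',D}.
\end{equation}

A \emph{subsolution} in $D$ is a bounded function $u$ on $\Rd$, locally of class $H^{\alpha/2}$ in $D$, such that $\E(u,\varphi)\le0$ for all $0\le\varphi\in H^{\alpha/2}(\Rd)$ with compact support in $D$. Supersolutions and solutions are defined accordingly. We quote the following facts.
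\begin{itemize}
\item If $g$ is bounded, then $E^xg(Z_{\tau_D})$ is a solution in $D$ \cite{Ch}. If $u$ is a subsolution, then so is $(u-\lambda)_+$ \cite{CK}.
\item There is $p_0\in(0,1)$ such that for each $k>1$, every supersolution $u$ in $kB$ which is nonnegative on $\Rd$ satisfies
\begin{equation}\label{e:WH}
\|u\|_{p_0,B}\le C_k\inf_Bu .
\end{equation}
\item There is $\beta>0$ such that every solution $u$ in $2B$ satisfies
\begin{equation}\label{e:Hol}
|u(x)-u(y)|\le C(|x-y|/r)^\beta\|u\|_\infty,\qquad x,y\in B.
\end{equation}
\end{itemize}
The last two are the main theorems of \cite{DK}, with the ratios of the radii changed by means of chains of overlapping balls. Assumption (A) of \cite{DK} follows from \eqref{e:J2}, and assumptions (B) and (D) follow from \eqref{e:J1}.

Given a ball $B$ and a bounded function $u$, we separate the contribution of long jumps by putting
\begin{equation}\label{e:split}
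f=J(u\one_{(4B)^c}),\qquad w=G_{2B}f,\qquad h=u\one_{4B}-w .
\end{equation}
If $u$ is a (sub)solution in $4B$, then $\E(u\one_{4B},\varphi)=\E(u,\varphi)+\int f\varphi$ for test functions $\varphi$ in $4B$, so $h$ is a (sub)solution in $2B$. By \eqref{e:J1} and symmetry, the map $u\mapsto f\one_{2B}$ has norm at most $Cr^{-\alpha}$ on $L^\infty$ and $L^1$, hence on $L^{s'}$. So \eqref{e:G} gives
\begin{equation}\label{e:w}
\|w\|_{s,2B}\le Cr^{-d}\|u\|_1,\qquad\|w\|_\infty\le Cr^{-d/s'}\|u\|_{s'} .
\end{equation}

\section{Estimates of solutions and potentials}\label{s:est}

No Kato condition is assumed in this section. We begin with consequences of \eqref{e:WH}.

\begin{lemma}\label{l:low}
Let $k>1$.
\begin{itemize}
\item[\rm(a)] $G_{kB}(x,y)\ge c_k|x-y|^{\alpha-d}$ for $x,y\in B$.
\item[\rm(b)] If $u\ge0$ is a supersolution in $kB$, then $\|u\|_{1,B}\le C_k\inf_Bu$.
\item[\rm(c)] If $u\ge0$ is a solution in $4B$, then in \eqref{e:split} we have $h\ge0$ and $r^{\alpha-d}\int_{3B}f\le C\inf_Bu$.
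\end{itemize}
\end{lemma}

\begin{proof}
Let $r=1$.

(a) Let $f\ge0$ be bounded and vanish off $B$, with $\int f=1$, and let $v=G_{kB}f$. By \eqref{e:G}, $\|v\|_{s,B}\le C$. By Hölder's inequality and \eqref{e:WH}, a lower bound for $\int_Bv$ therefore gives a lower bound for $\inf_Bv$. For a fixed bump function $\eta$ supported in $B$,
\[
\Big(\int\eta\Big)^2=\E(G_{kB}\one_B,\eta)^2\le\E(\eta,\eta)\int_BG_{kB}\one_B .
\]
Hence $G_{kB}\one_B\ge c$ on $B$. For general $f$ we get $\int_Bv=\int fG_{kB}\one_B\ge c$, and so $\inf_Bv\ge c$. After scaling, this says that $G_{kB}(x,y)\ge cr^{\alpha-d}$ on $B\times B$ for every ball. We apply this to $B$ and to all balls $B'$ with rational center and radius such that $kB'\subset kB$, and obtain (a).

(b) Let $D=\frac{1+k}2B$, and suppose that $F=B\cap\{u>\lambda\}$ has positive measure. By \eqref{e:G}, $v=c\lambda|F|^{-1/s'}G_D\one_F\le\lambda$ for small $c$. The function $\varphi=(v-u)_+$ vanishes on $F$ and off $D$, so $\E(\varphi,\varphi)\le\E(v-u,\varphi)\le0$. Thus $u\ge v$, and (a) gives $\inf_Bu\ge c\lambda|F|^{1/s}$. Since $s>1$, integration in $\lambda$ proves (b).

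(c) Let $D=\frac72B$. Testing in the same way with $(G_Df-u\one_{4B})_+$, we get $u\one_{4B}\ge G_Df\ge w$. It remains to apply (a) to the ball $3B$.
\end{proof}

The next lemma is the gain of integrability. The norms on its right-hand sides are taken over all of $\Rd$.

\begin{lemma}\label{l:gain}
{\rm(a)} If $u\ge0$ is a subsolution in $2B$, then $\|u\|_{s,B}\le Cr^{-d}\|u\|_1$.

{\rm(b)} If $u$ is a solution in $2B$, then $\|u\|_{\infty,B}\le Cr^{-d/s'}\|u\|_{s'}$.
\end{lemma}

\begin{proof}
Let $r=1$. We apply \eqref{e:split} to a ball $B'$ of radius $\rho$ with $8B'\subset2B$.

(a) Fix $1<p<s$. For $a,b>0$ and $\eta_1,\eta_2\ge0$ we have
\begin{equation}\label{e:alg}
(a-b)(\eta_1^2a^{p-1}-\eta_2^2b^{p-1})\ge c(\eta_1a^{p/2}-\eta_2b^{p/2})^2-C(\eta_1-\eta_2)^2(a^p+b^p).
\end{equation}
Indeed, we may assume $a\ge b$. With $\Delta=a^{p/2}-b^{p/2}$ we have $(a-b)(a^{p-1}-b^{p-1})\ge c\Delta^2$ and $(a-b)b^{p-1}\le\min(2a^{p/2}\Delta,a^p)$. So the left side of \eqref{e:alg} is at least
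\[
c\eta_1^2\Delta^2-4\eta_1\Delta|\eta_1-\eta_2|a^{p/2}-(\eta_1-\eta_2)^2a^p,
\]
and Young's inequality gives \eqref{e:alg}.

Let $\eta$ be a standard cutoff function equal to $1$ on $B'$ and supported in $\frac32B'$. The function $\int(\eta(x)-\eta(y))^2J(x,dy)$ is integrable and bounded by $C\rho^{-\alpha}$. We test the subsolution $h_+$ with $\eta^2(h_++\eps)^{p-1}$, use \eqref{e:alg} and Sobolev's inequality, and let $\eps\to0$. Since $h_+\le u\one_{4B'}$, we obtain
\[
\|h_+\|_{s,B'}\le\|h_+\|_{pd/(d-\alpha),B'}\le C\|u\|_{p,4B'}\le\eps_0\|u\|_{s,4B'}+C\|u\|_{1,4B'} .
\]
As $u\le h_++w$ on $B'$, \eqref{e:w} and Lemma~\ref{l:abs} give (a).

(b) By \eqref{e:Hol}, $\|h\|_{\infty,B'}\le\eps_0\|h\|_\infty+C\|h\|_{1,B'}$. Together with \eqref{e:w} this yields
\[
\|u\|_{\infty,B'}\le\eps_0\|u\|_{\infty,4B'}+C\rho^{-d/s'}\|u\|_{s'},
\]
and Lemma~\ref{l:abs} applies again.
\end{proof}

For a dyadic cube $Q\subset\Rd$, let $\ell(Q)$ be its side, $\hat Q$ its parent, and $kQ$ the concentric open cube of side $k\ell(Q)$. Then $3Q\subset3\hat Q\subset7Q$. For bounded $f\ge0$ with compact support we define the increments
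\begin{equation}\label{e:hQ}
h_Q=G_{3\hat Q}f-G_{3Q}f .
\end{equation}
Each $h_Q$ is a solution in $3Q$, and $0\le h_Q\le\one_{7Q}Gf$. Along the cubes containing $x$, $G_{3Q}f(x)$ tends to $Gf(x)$ as $\ell(Q)\to\infty$, and to $0$ as $\ell(Q)\to0$.

\begin{proof}[Proof of Theorem~\ref{t:G}]
The lower bound follows from Lemma~\ref{l:low}(a). For the upper bound we may assume that $f$ is bounded with compact support. Fix $p>\max(1/\eps,d/(d-\alpha))$ and let $\delta=1/(s'(p+1))$. Put $u=Gf$ and
\[
a_Q=\ell(Q)^{\alpha-d}\int_{7Q}f,\qquad b_Q=\ell(Q)^{\alpha-d}\int_{21Q}f,\qquad
F(x)=\Big(\sum_{Q\ni x}b_Q^\delta\Big)^{1/\delta}.
\]
The function $F$ is bounded and $O(|x|^{\alpha-d})$ at infinity, so $u,F\in L^p$. By \eqref{e:G},
\begin{equation}\label{e:mean}
\int G_{3\hat Q}f\le Ca_Q|Q| .
\end{equation}
We apply Lemma~\ref{l:gain}(a) to $(h_Q-\kappa)_+$ on boundedly many balls of radius $\ell(Q)/2$ which are centered in $Q$ and cover it. By Hölder's inequality,
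\begin{equation}\label{e:level}
\int_Eh_Q\le\kappa|E|+C\Big(\frac{|E|}{|Q|}\Big)^{1/s'}\int_{7Q}(u-\kappa)_+,\qquad E\subset Q,\ \kappa\ge0 .
\end{equation}

\emph{Step 1.} We claim that for $\lambda>0$ and $0<\eta<1$,
\begin{equation}\label{e:good}
\int(u-\lambda)_+\le C\int_{\{F>\eta\lambda\}}F+C\eta^\delta\int u\min(1,u/\lambda)^p .
\end{equation}
Call $Q$ \emph{good} if $\sum_{R\supset Q}b_R^\delta\le(\eta\lambda)^\delta$, and \emph{bad} otherwise. All sufficiently large cubes are good, and the maximal bad cubes partition $\{F>\eta\lambda\}$. We have the telescoping sum
\[
(u-\lambda)_+=\sum_Q\one_Q\big[(G_{3\hat Q}f-\lambda)_+-(G_{3Q}f-\lambda)_+\big].
\]
On a maximal bad cube $Q$, the terms coming from bad cubes add up to at most $G_{3\hat Q}f$. By \eqref{e:mean} their integral is at most $C\int_QF$. This accounts for the first term in \eqref{e:good}.

The term of a good cube is at most $h_Q\one_{E_Q}$, where
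\[
E_Q=Q\cap\{G_{3\hat Q}f>\lambda\}\subset\{u>\lambda\}.
\]
Let $\theta_Q=a_Q/\lambda\le1$. Then $|E_Q|\le C\theta_Q|Q|$ by \eqref{e:mean}. Taking $\kappa=\lambda\theta_Q^\delta$ in \eqref{e:level}, we get
\[
\int_{E_Q}h_Q\le\theta_Q^\delta\lambda|E_Q|+C\theta_Q^\delta\int_{7Q}\theta_Q^{\delta p}(u-\lambda\theta_Q^\delta)_+
\le C\theta_Q^\delta\int_{7Q}u\min(1,u/\lambda)^p .
\]
To sum these bounds, fix $y$ and consider finitely many good cubes $Q$ with $y\in7Q$. Let $Q_*$ be a smallest one. If $Q$ is any of them and $R\supset Q_*$ has the same side as $Q$, then $y\in7Q\cap7R$. Hence $7Q\subset21R$ and $a_Q\le b_R$. There are at most $8^d$ such cubes $Q$ of each size, and $Q_*$ is good, so $\sum\theta_Q^\delta\le8^d\eta^\delta$. This proves \eqref{e:good}.

Let $L>0$ and $\Phi(t)=t\min(t,L)^{p-1}$. We multiply \eqref{e:good} by $\lambda^{p-2}$ and integrate over $(0,L)$:
\[
\int\Phi(u)\le C\eta^{1-p}\int\Phi(F)+C\eta^\delta\int\Phi(u).
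\]
The integrals are finite, so for small $\eta$ we obtain $\int\Phi(u)\le C\int\Phi(F)$, with $C$ independent of $L$.

\emph{Step 2.} We replace $F$ by $If$, arguing as in \cite{MW}. Let $M(x)=\sup_{Q\ni x}b_Q\le C\,If(x)$. The set $\{F>\lambda\}$ is the union of the maximal cubes $Q$ with $\sum_{R\supset Q}b_R^\delta>\lambda^\delta$. If $x\in Q$ and $F(x)^\delta>2\lambda^\delta$, then $\sum_{x\in R\subset Q}b_R^\delta>\lambda^\delta$. The average of $b_R$ over the cubes $R\subset Q$ of side $2^{-n}\ell(Q)$ is at most $C2^{-n\alpha}b_Q$. By Jensen's inequality, the mean of $\sum_{x\in R\subset Q}b_R^\delta$ over $x\in Q$ is thus at most $Cb_Q^\delta$. Either $b_Q\le\eta\lambda$ or $Q\subset\{M>\eta\lambda\}$, and therefore
\[
|\{F>2^{1/\delta}\lambda\}|\le|\{M>\eta\lambda\}|+C\eta^\delta|\{F>\lambda\}| .
\]
We integrate against $d\Phi(\lambda)$, use $\Phi(Nt)\le N^p\Phi(t)$ for $N\ge1$, and take $\eta$ small. Together with Step 1 this gives $\int\Phi(u)\le C\int\Phi(If)$.

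\emph{Step 3.} Given $t>0$, let $L=\sup_{N\ge1}N^\eps(If)^{**}(Nt)$, which we may assume to be positive and finite. Since $\eps p>1$,
\[
\int\Phi(If)\le L^{p-1}\,t\,(If)^{**}(t)+\int_t^\infty L^p(t/\tau)^{\eps p}d\tau\le CtL^p .
\]
Hence $t\,u^{**}(t)\le tL+L^{1-p}\int\Phi(u)\le CtL$.
\end{proof}

\begin{corollary}\label{c:X}
If $X$ satisfies {\rm(i)} and $f\ge0$ vanishes off $B$, then $\|Gf\|_{X,2B}\le C\|If\|_{X,2B}$.
\end{corollary}

\begin{proof}
We may assume $|2B|=1$. Let $g=(\one_{2B}If)^*$ and $0<\eps<\min(\sigma,1-\alpha/d)$. Since $If\ge c\int f$ on $2B$, the decay of $If$ off $2B$ gives
\[
(If)^{**}(\tau)\le g^{**}(\tau)+C(1+\tau)^{\alpha/d-1}g^{**}(1).
\]
For $0<t<1$ we have $N^\eps(1+Nt)^{\alpha/d-1}\le t^{-\eps}$, and $t^{-\eps}g^{**}(1)$ is the value of $N^\eps g^{**}(Nt)$ at $N=1/t$. Theorem~\ref{t:G} thus yields
\[
(Gf)^{**}(t)\le C\sum_{j\ge0}2^{j\eps}g^{**}(2^jt)=C\Big(\sum_{j\ge0}2^{j\eps}g(2^j\,\cdot\,)\Big)^{**}(t).
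\]
By (i), the norm in $X$ of the last sum is at most $C\|g\|_X$.
\end{proof}

\section{Necessity of the relative Kato condition}\label{s:nec}

\begin{lemma}\label{l:nec}
For every $X$, \Har{X} implies \RK{X}.
\end{lemma}

\begin{proof}
Let $A\subset(4B)^c$ and $f=J(\cdot,A)$. The function $u(x)=P^x(Z_{\tau_{2B}}\in A)$ is harmonic in $2B$, and it equals $G_{2B}f$ there by \eqref{e:IW}. Lemma~\ref{l:low}(a), \Har{X} and \eqref{e:G} give
\[
c\|I_Bf\|_{X,B}\le\|G_{2B}f\|_{X,B}\le C\inf_BG_{2B}f\le Cr^{\alpha-d}\int_{2B}f .\qedhere
\]
\end{proof}

\section{Sufficiency of the relative Kato condition}\label{s:suf}

Throughout this section \RK{X} holds. We will deduce Harnack's inequality from the following reverse Hölder inequality.

\begin{proposition}\label{p:RH}
If $X$ is admissible and $u\ge0$ is a solution in $2B$, then $\|u\|_{X,B}\le C\|u\|_{1,2B}$.
\end{proposition}

\begin{lemma}\label{l:far}
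If $u\ge0$ is a solution in $4B$ and $f$ is given by \eqref{e:split}, then $\|I_{2B}f\|_{X,4B}\le C\inf_Bu$.
\end{lemma}

\begin{proof}
Choose boundedly many balls $B_i$ of radius $r/2$, centered in $2B$, such that the balls $\frac12B_i$ cover $2B$. Then
\[
I_{2B}f\le\sum_i\one_{B_i}I_{B_i}f+Cr^{\alpha-d}\int_{2B}f .
\]
We have $4B_i\subset4B$, and $u\one_{(4B)^c}$ is an increasing limit of nonnegative simple functions. So \eqref{e:RK} holds for $B_i$ and $m=f$. Since $2B_i\subset3B$, Lemma~\ref{l:low}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:RH} under {\rm(i)}]
Let $r=1$ and apply \eqref{e:split} to a ball $B'$ with $8B'\subset2B$. By Corollary~\ref{c:X} and Lemma~\ref{l:far}, $\|w\|_{X,B'}\le C\inf_{B'}u$.

To estimate $h$, let $H(t)=(h\one_{B'})^*(|B'|t)$ and $U(t)=(u\one_{4B'})^*(|4B'|t)$. Let $N\ge1$, $0<t<1$ and $\lambda=U(Nt)$. Since $0\le h\le u\one_{4B'}$, Lemma~\ref{l:gain}(a) gives
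\[
\|(h-\lambda)_+\|_{s,B'}\le C\|(u-\lambda)_+\|_{1,4B'}\le CNt\,U^{**}(Nt).
\]
By Hölder's inequality, $H^{**}(t)\le(1+CNt^{1/s'})U^{**}(Nt)$. We use this when $CNt^{1/s'}\le1$, and the trivial bound $H^{**}(t)\le t^{-1}\|u\|_{1,B'}$ otherwise. Thus
\[
H^{**}(t)\le2U^{**}(Nt)+C_N\|u\|_{1,B'},\qquad0<t<1 .
\]
Now (i) yields $\|h\|_{X,B'}\le CN^{-\sigma}\|u\|_{X,4B'}+C_N\|u\|_{1,B'}$. For large $N$ we obtain
\[
\|u\|_{X,B'}\le\eps_0\|u\|_{X,4B'}+C\|u\|_{1,B'},
\]
and Lemma~\ref{l:abs} applies with $M=C\|u\|_{1,2B}$.
\end{proof}

Under (ii), \RK{L^q} holds for all $q<\infty$, so the case just proved applies to $L^{s'}$. Together with Lemma~\ref{l:gain}(b) it shows that if $u\ge0$ is a solution in $8B$, then the function $h$ in \eqref{e:split} satisfies
\begin{equation}\label{e:hb}
\|h\|_{\infty,B}\le C\|u\|_{s',4B}\le C\|u\|_{1,8B}.
\end{equation}
In place of Corollary~\ref{c:X} we now have a pointwise estimate. For $\A$ it also follows from \cite[Theorem 1]{BS2}.

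\begin{lemma}\label{l:point}
Under {\rm(ii)} we have $G(x,y)\le C|x-y|^{\alpha-d}$.
\end{lemma}

\begin{proof}
Let $B$ have radius $1$ and let $D\supset8B$ be a ball. Let $\phi\ge0$ be bounded and vanish on $8B$, with $\int\phi=1$. By scaling it suffices to show that $u=G_D\phi\le C$ on $B$. By \eqref{e:Gsplit}, $u\le u_1+C$ with $\|u_1\|_s\le C$. We use \eqref{e:split}. By \eqref{e:hb}, $h\le C$ on $B$, and it remains to bound $w$.

For $x\in2B$ and $\rho\le1/2$ let $k(y)=\one_{(4B)^c}(y)J(y,B(x,\rho))$. By symmetry and \eqref{e:J1}, $\|k\|_1\le C\rho^d$. For $A\subset(4B)^c$ we apply \RK{L^q} to $B(x,1/2)$ and bound the potential from below on $B(x,\rho)$. This gives
\[
\int_Ak=\int_{B(x,\rho)}J(v,A)dv\le C\rho^{d-\alpha-d/q}\int_{B(x,1)}J(v,A)dv\le C\rho^{d-\alpha-d/q}|A| .
\]
So $\|k\|_\infty\le C\rho^{d-\alpha-d/q}$. Fix $q$ so large that $\gamma=\alpha-(\alpha+d/q)/s>0$. Then
\[
\int_{B(x,\rho)}f=\int uk\le C\|k\|_1^{1/s'}\|k\|_\infty^{1/s}+C\|k\|_1\le C\rho^{d-\alpha+\gamma}.
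\]
Therefore $f_0=f\one_{2B}$ satisfies the same bound for all $x$ and $\rho$, and $I(f_0\one_{3\hat Q})\le C\ell(Q)^\gamma$ for every dyadic cube $Q$.

Let $h_Q$ be the increments \eqref{e:hQ} for $f_0$. Corollary~\ref{c:X} for $L^{s'}$ gives $\|h_Q\|_{s',3\hat Q}\le C\ell(Q)^\gamma$. By Lemma~\ref{l:gain}(b), $h_Q\le C\ell(Q)^\gamma$ on $Q$. Thus for $x\in B$,
\[
w(x)\le\sum_{Q\ni x,\ \ell(Q)\le4}h_Q(x)\le C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:RH} under {\rm(ii)}]
Cover $B$ by boundedly many balls $B'$ of radius $r/8$ centered in $B$, and apply \eqref{e:split} to each of them. Lemmas \ref{l:far} and \ref{l:point} give $\|w\|_{X,B'}\le C\inf_{B'}u$, and \eqref{e:hb} gives $\|h\|_{X,B'}\le C\|u\|_{1,2B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:J}]
In view of Lemma~\ref{l:nec}, only sufficiency remains. Let $u\ge0$ be harmonic in $2B$, and let $D=\frac74B$. The functions $u_n(x)=E^x\min(u(Z_{\tau_D}),n)$ are solutions in $D$ and increase to $u$. We apply Proposition~\ref{p:RH} on balls of radius $r/4$ centered in $B$, and then Lemma~\ref{l:low}(b):
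\[
\|u_n\|_{X,B}\le C\|u_n\|_{1,\frac32B}\le C\inf_Bu .
\]
Now let $n\to\infty$.
\end{proof}

\section{Stable operators}\label{s:stable}

We return to $J(x,A)=\nu(A-x)$. Let $\nu_\xi$ be the image of $t^{-1-\alpha}dt$, $t>0$, under $t\mapsto t\xi$, so that $\nu=\int\nu_\xi\,\mu(d\xi)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Polar coordinates give \eqref{e:J1}. By the comparability theorem of \cite{DK}, \eqref{e:J2} holds for every symmetric $\alpha$-stable Lévy measure which dominates a sum of isotropic $\alpha$-stable Lévy measures on finitely many subspaces spanning $\Rd$. (Scaling, translation and mollification extend the statement there to all balls and all $v\in L^2(B)$.) Applied to $\nu+|y|^{-d-\alpha}dy$, this gives the upper bound in \eqref{e:J2} for $\nu$.

For the lower bound, note that $\nu$ is a multiple of the integral of $\sum_{i=1}^d(\nu_{\xi_i}+\nu_{-\xi_i})$ with respect to $\mu^{\otimes d}$. The linearly independent tuples $(\xi_i)$ have positive measure, and for each of them the sum satisfies \eqref{e:J2} with some constant. Hence one constant serves for a set of tuples of positive outer measure, and integration gives the lower bound.

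It remains to check that the two definitions of \RK{X} agree. We have $J(v,A)dv=\int_A\nu(dv-y)\,dy$, so the condition for $\nu$ implies the one for $J$ by Minkowski's inequality. Conversely, let $0\notin4B$, $0<k<1$ and $A=B(0,\eps)$. As $\eps\to0$, the measures $J(v,A)dv/|A|$ converge vaguely to $\nu$ away from the origin. The condition for $J$ on $kB$, lower semicontinuity and Fatou's lemma give $\|I_{kB}\nu\|_{X,kB}\le K(kr)^{\alpha-d}\nu(2B)$. We let $k\uparrow1$ and apply Theorem~\ref{t:J}.
\end{proof}

For $X=L^\infty$ we do recover \cite[Theorem 3]{BS2}. By homogeneity, \eqref{e:BS} gives $I_{B(x,r)}\nu(x)\le Cr^{\alpha-d}\nu(B(x,r))$ for all $x$ and $r$, which implies \RK{L^\infty}. Conversely, \RK{L^\infty} on $B(y,1/4)$ and lower semicontinuity give \eqref{e:BS} for $|y|\ge1$, and this suffices by \cite[Section 4]{BS2}. Essential and pointwise bounds agree for the pointwise harmonic functions of \cite{BS2}, because $E^x[u(Z_t);t<\tau_B]\uparrow u(x)$ as $t\downarrow0$ for $x\in B$, and $Z_t$ has a density.

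\begin{lemma}\label{l:dec}
For $1<p\le\infty$, \RK{L^p} holds if and only if there are $\eps,C>0$ such that
\begin{equation}\label{e:dec}
\|\rho^{\alpha-d}\nu(B(\cdot,\rho))\|_{p,B}\le C(\rho/r)^\eps r^{\alpha-d}\nu(2B),\qquad0\notin4B,\quad0<\rho\le r.
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{e:dec} over $\rho=2^{-k}r$ gives \RK{L^p}. For the converse, let $Q$ be a cube of diameter $r/2$ meeting $B$. Put
\[
\rho_k=8^{-k}r/2,\qquad a_k(x)=\rho_k^{\alpha-d}\nu(B(x,\rho_k)),\qquad T_k=\sum_{j\ge k}a_j .
\]
For $k\ge1$ divide $Q$ into cubes $R$ of diameter $\rho_k$, and let $B_R$ be the ball of radius $3\rho_k/2$ concentric with $R$. Then $0\notin4B_R$. For $x\in R$ we have $T_k(x)\le CI_{B_R}\nu(x)$ and $2B_R\subset B(x,\rho_{k-1})$. So \RK{L^p} gives $\|T_k\|_{p,R}\le C\inf_Ra_{k-1}$. For $p<\infty$ it follows that
\[
\int_QT_k^p\le C\int_Qa_{k-1}^p\le C\int_Q(T_{k-1}^p-T_k^p).
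\]
For $p=\infty$ we have $T_k\le C(T_{k-1}-T_k)$ on $Q$ instead. In both cases $\|T_k\|_{p,Q}\le\theta^k\|T_0\|_{p,Q}$ with a constant $\theta<1$, and $\|T_0\|_{p,Q}\le C\|a_0\|_{p,Q}\le Cr^{\alpha-d}\nu(2B)$. Covering $B$ by such cubes $Q$, we get \eqref{e:dec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:p}]
By homogeneity, in \eqref{e:dec} we may take $B=B(\xi,r)$ with $\xi\in\Sp$. Neither \eqref{e:dim} nor \eqref{e:dec} changes if we require it only for small $r$ and small $\rho/r$, or if we enlarge the ball on the right by a fixed factor. To see this, cover the given ball by boundedly many smaller ones, and note that both inequalities are trivial when $\rho/r$ is bounded below.

For $3/4<|x|<5/4$ and $\rho<1/4$,
\[
c\rho\,\mu(B(x/|x|,\rho/4))\le\nu(B(x,\rho))\le C\rho\,\mu(B(x/|x|,4\rho)).
\]
We integrate in polar coordinates. Up to constant factors, also in $\rho$ and $r$, the left side of \eqref{e:dec} is
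\[
\rho^{\alpha-d+1}(\rho/r)^{(d-1)/p}\sup\big\|\big(\mu(B(\xi_i,\rho))\big)_i\big\|_{\ell^p},
\]
where the supremum is over the separated sets in \eqref{e:dim}. In the same sense the right side is $(\rho/r)^\eps r^{\alpha-d+1}\mu(B(\xi,2r))$. Thus \eqref{e:dec} is equivalent to \eqref{e:dim} with $\gamma=d-1-(\alpha-\eps)p'$. Lemma~\ref{l:dec} and Theorem~\ref{t:main} give the first assertion.

The exponents for which \Har{L^p} holds form an interval by Hölder's inequality, and it contains all $p$ near $1$ because $\dim_p\mu\ge0$. For $q>p$ the $\ell^q$ norm is at most the $\ell^p$ norm, so $(\dim_q\mu)/q'\ge(\dim_p\mu)/p'$. Hence the strict inequality $(\dim_p\mu)/p'>(d-1)/p'-\alpha$ persists when $p$ is slightly increased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
Let $\phi(\rho)=\int_{-2}^2(\rho^2+t^2)^{(\alpha-d)/2}dt$ for $0<\rho\le2$. In the three cases defining $X_0$, this function is comparable with $\rho^{\alpha+1-d}$, $\log(4/\rho)$ and $1$, respectively. So $X_0$ consists of the functions $g$ with $g^*(t)=O(\phi(t^{1/(d-1)}))$ on $(0,1)$.

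Let $B=B(y,1)$ with $|y|\ge4$. Inside $2B$ the linear density of $\nu_\xi$ is comparable with $|y|^{-1-\alpha}$. If its ray meets $B$, then the ray has length at least $2$ in $2B$, and so
\[
I_B\nu_\xi(x)\le C\nu_\xi(2B)\,\phi(\dist(x,\R\xi)),\qquad x\in B.
\]
Hence $\|I_B\nu_\xi\|_{X_0,B}\le C\nu_\xi(2B)$ for every $\xi$. Integration in $\xi$ and scaling give \RK{X_0}. Since $X_0$ is admissible, \Har{X_0} holds, and so does \Har{X} for $X\supset X_0$.

If $\xi$ is an atom of $\mu$ and $B=B(4\xi,1)$, then $I_B\nu\ge c\,\phi(\dist(\cdot,\R\xi))$ on $\frac12B$. By Lemma~\ref{l:nec}, \Har{X} then forces $\phi(t^{1/(d-1)})\in X$, that is, $X\supset X_0$.
\end{proof}

\section{A counterexample}\label{s:ex}

\begin{proposition}
For $d=6$ and $\alpha=1$ there exist $\mu$ and $X$ such that \RK{X} holds and \Har{X} fails.
\end{proposition}

The idea is to make the potential kernel large near a plane, and to place mass near this plane on many scales at once.

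\begin{proof}
We write $x=(z,x_6)$ and $z=(z',z'')\in\R^2\times\R^3$. Let $\nu_0$ be the measure $|z'|^{-3}dz'$ on the plane $\Pi=\{z''=0,\ x_6=0\}$. Fix numbers
\[
5/4<q_0<q_1<\dots<13/10,\qquad 1+5/q_j<b_j<1+5/q_{j-1}\quad(j\ge1).
\]
For $j\ge1$ let $\delta_j=4^{-j}$, $L_j=\delta_j^{-3}$ and $\lambda_j=L_j\tau_j^{1-b_j}$, where $\tau_j\in(0,1/100)$ will be chosen later. We omit the index $j$ when it is fixed. Let $\psi$ be the continuous function with
\[
\psi(\rho)=\tau^{1-b}/\rho\ \text{ on }[2^{-L}\tau,\tau],\qquad\psi(\rho)=\rho^{-b}\ \text{ on }[\tau,1],
\]
which is constant on $[0,2^{-L}\tau]$ and on $[1,\infty)$. Then $\psi$ is nonincreasing and $\rho^b\psi(\rho)$ is nondecreasing. Put
\[
\omega(z)=1+L\one_{\{|z''|<\delta|z'|\}},\qquad
\nu_j(dx)=|x|^{-7}\psi(|z|/|x|)\,\omega(z)\,dx,\qquad\nu=\sum_{j\ge0}2^{-j}\nu_j .
\]
The spherical means of $\omega$ are bounded uniformly in $j$, and $b_j\le b_1<5$. So $\nu$ is a nondegenerate symmetric $1$-stable Lévy measure.

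\emph{Upper bounds.} Let $K_q(j)$ be the best constant in \RK{L^q} for $\nu_j$. We claim that
\begin{equation}\label{e:K}
K_\infty(j)\le C\lambda_j\quad(j\ge1),\qquad K_{q_i}(j)\le C_i\quad(j=0\text{ or }j>i),
\end{equation}
with $C$ and $C_i$ independent of $j$ and of the choice of $\tau_1,\tau_2,\dots$. For $j=0$ we argue as in the proof of Theorem~\ref{t:univ}, using that $\dist(\cdot,\Pi)^{-3}$ is locally in $L^q$ for $q<4/3$.

Let $j\ge1$ and $q=q_i$. By homogeneity we may assume that $B$ is centered on $\Sp$ and $r\le1/4$. Let $B_0\subset\R^5$ be the projection of $B$. On $2B$ the density of $\nu_j$ is comparable with $f(z)=\psi(|z|)\omega(z)$. Integrating out the last variable, we see that it suffices to bound the $L^q$ mean and the supremum over $B_0$ of
\[
W(z)=\int_{B_0}|z-y|^{-4}f(y)dy\qquad\text{in terms of}\qquad M=r^{-4}\int_{\frac32B_0}f .
\]

Suppose that $0\notin4B_0$. Then $|z|$ and $\psi(|z|)$ are comparable with constants on $\frac32B_0$. Since $1\le\omega\le2L$, we have $W\le CLM$. The measure $(\omega-1)dz$ is a superposition of the measures $|z'|^3dz'$ on the Lipschitz graphs $z''=\theta|z'|$, $|\theta|<\delta$. A graph which meets $B_0$ has area at least $cr^2$ in $\frac32B_0$. The potential of its area measure is at most $C\big|z''-\theta|z'|\big|^{-2}$, whose $L^q$ mean over $B_0$ is at most $Cr^{-2}$. Hence $\|W\|_{q,B_0}\le CM$.

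Suppose that $0\in4B_0$. Then $M\ge cr\psi(r)$ and $W\le\sum_\rho W_\rho$, where $\rho=5r2^{-k}$, $k\ge0$, and $W_\rho$ is the potential of $f\one_{\{\rho/2\le|y|<\rho\}}$. Off the annulus $\{\rho/4<|z|<2\rho\}$ we have
\[
W_\rho(z)\le C\rho\psi(\rho)\min(1,(\rho/|z|)^4).
\]
On this annulus, the previous case and a covering show that $W_\rho\le CL\rho\psi(\rho)$ and that the $L^q$ mean of $W_\rho$ is at most $C\rho\psi(\rho)$. Since $q\ge q_0>5/4$, we get $\|W_\rho\|_q\le C\rho^{1+5/q}\psi(\rho)$. For $j>i$ we have $b\le b_{i+1}<1+5/q$, and therefore
\[
\|W\|_{q,B_0}\le Cr\psi(r)\sum_{k\ge0}2^{-k(1+5/q-b)}\le C_iM .
\]
Outside a range of $L$ dyadic scales, $\rho\psi(\rho)$ is piecewise a multiple of $\rho$ or $\rho^{1-b}$, with three pieces. Hence
\[
W\le CL\max_{\rho\le5r}\rho\psi(\rho)\le CL\tau^{1-b}r\psi(r)\le C\lambda M .
\]
This proves \eqref{e:K}.

\emph{The space $X$.} From now on $B=B(e_6,1/4)$. Let
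\[
E_j=\{|z|<\delta_j2^{-L_j}\tau_j/4,\ |x_6-1|<1/8\},\qquad t_j=|E_j|/|B| .
\]
Since $t_i$ is proportional to $\tau_i^5$ and $5/q_i<b_i-1$, we can choose $\tau_1,\tau_2,\dots$ so that $\lambda_i$ increases and $C_it_i^{-1/q_i}\le\lambda_i$. With $t_0=\lambda_0=1$ we define
\[
\|g\|_X=\sup_{i\ge0}g^{**}(t_i)/\lambda_i .
\]
We have $g^{**}(t_i)\le\min(\|g\|_\infty,t_i^{-1/q_i}\|g\|_{q_i})$. By \eqref{e:K}, all $\nu_j$ satisfy \RK{X} with one constant, and hence so does $\nu$.

\emph{Failure of \Har{X}.} Fix $j\ge1$ and let $m$ be the density of $\nu_j$ restricted to $B$. For $\rho=2^{-k}\tau$, $1\le k\le L$, the sets
\[
T_\rho=\{\rho<|z'|<2\rho,\ |z''|<\delta\rho,\ |x_6-1|<1/5\}\subset B
\]
are disjoint, and $m\ge c\lambda/\rho$ on $T_\rho$. By Lemma~\ref{l:low}(a), $v_\rho=G_{2B}\one_{T_\rho}\ge c\delta\rho$ on $T_\rho$.

Let $B'$ be a ball of radius $\delta\rho/4$ centered at $(0,y_6)$, where $|y_6-1|<1/8$. Then $T_\rho\subset(4B')^c$, and $v_\rho$ is a solution in $4B'$. For $x\in3B'$ we have $J(x,T_\rho)\ge\nu_0(T_\rho-x)\ge c/\rho$. Lemma~\ref{l:low}(c) gives $v_\rho\ge c\delta^2\rho$ on $B'$, and so on $E_j$. Summing over $k$, we get $G_{2B}m\ge cL\delta^2\lambda=c\,4^j\lambda_j$ on $E_j$. Thus
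\[
\|G_{2B}m\|_{X,B}\ge c\,4^j .
\]
On the other hand, suppose that \Har{X} holds, and let $A=B(0,\eps)$ with $\eps$ small. As in the proof of Lemma~\ref{l:nec},
\[
\|G_{2B}J(\cdot,A)\|_{X,B}\le C\int_{2B}J(v,A)dv\le C|A| .
\]
Since $\liminf_{\eps\to0}J(\cdot,A)/|A|\ge2^{-j}m$, Fatou's lemma gives $\|G_{2B}m\|_{X,B}\le C2^j$. For large $j$ this is a contradiction.
\end{proof}

Several questions remain. We do not know an explicit condition on $\nu$ which is equivalent to \Har{X} for an arbitrary inadmissible $X$. Our proofs use the symmetry of $J(x,dy)dx$, so they do not cover nonsymmetric spectral measures or measurable coefficients in nondivergence form. It would be interesting to find the critical exponent in these two cases.

\end{document}
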